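\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cost}{\operatorname{cost}}

\title{The Approximate Stability Threshold for\\ Multi-Dimensional Stable Roommates in Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of dividing $dn$ points into rooms of size $d$ when every point wants to minimize the sum of its distances to its roommates. A division is \emph{$\alpha$-stable} if no $d$ points can all reduce their sums by a factor greater than $\alpha$ by forming a new room. Exact stability ($\alpha=1$) is NP-hard to decide in the plane for every $d\ge3$, and the best known general guarantee is linear in $d$.

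We determine the best possible guarantee up to constant factors. In the plane it is $\Theta(\sqrt d)$, and in $\R^q$ with $q\ge2$ it is $\Theta(d^{1-1/q})$. Above this threshold, an $\alpha$-stable division always exists and can be found efficiently. Below it, one may fail to exist, and deciding existence is NP-hard. For general metrics we show that the threshold is $d/2+O(1)$. For triples it is exactly $2$, so the 2009 algorithm of Arkin et al.\ is optimal, and every smaller factor is NP-hard.
\end{abstract}

\section{Introduction}

An instance of the geometric $d$-dimensional stable roommates problem is a set of $dn$ agents, each located at a point of a metric space. A \emph{$d$-matching} divides the agents into $n$ rooms of size $d$. The \emph{cost} of an agent is the sum of its distances to its roommates. The matching is \emph{stable} if no $d$ agents would all have lower cost in a room of their own.

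For $d=2$, repeatedly matching a closest pair gives a stable matching. For $d=3$, Arkin et al.~\cite{arkin} found an instance in the Euclidean plane without one. Chen and Roy~\cite{chenroy} settled a long-standing question by proving that existence in the plane is NP-complete to decide for every fixed $d\ge3$. Thus geometry does not make exact stability attainable, and the question becomes how close to it one can get.

Following Arkin et al., call a matching \emph{$\alpha$-stable} if no $d$ agents can all lower their costs by a factor greater than $\alpha$. They showed that a $2$-stable matching of triples always exists. For general $d$, the greedy algorithm of Caragiannis, Micha, and Shah~\cite{cms} achieves $\alpha=2d-3$. Both results hold in every metric. To our knowledge, no sublinear guarantee was known even in the plane, and no lower bound growing with $d$ was known in any metric.

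\paragraph{Our contribution.}
We determine the optimal factor in every dimension, up to absolute constants. We also show that the problem changes from always solvable to NP-hard at the same order of magnitude.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $q\ge2$.
\begin{enumerate}[(i)]
\item For every norm on $\R^q$, every instance has a $6144\,d^{1-1/q}$-stable matching. It can be found with polynomially many arithmetic operations and comparisons on the distances.
\item For every norm on $\R^q$ and every $1\le\alpha\le d^{1-1/q}/6$, some instance has no $\alpha$-stable matching. For $1\le\alpha<\sqrt d/4$, there is such an instance on the line.
\item Fix $d$, $q$, and a rational $\alpha$ with $1\le\alpha\le d^{1-1/q}/40000$. In Euclidean $\R^q$, it is NP-hard to distinguish instances that have an $\alpha$-stable matching from instances that have no $1.01\alpha$-stable matching.
\end{enumerate}
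\end{theorem}

In particular, the optimal factor is $\Theta(\sqrt d)$ both on the line and in the plane. We have not optimized the constants. For large $d$, part~(iii) extends the hardness result of Chen and Roy from $\alpha=1$ to all factors up to the order at which existence is guaranteed.

Part~(i) needs more than choosing one good room at a time. A set of slightly fewer than $d$ nearly coincident agents must be completed by outsiders. If the outsiders come from a second such set, the second set may want to take them back. Our algorithm selects a single set as a donor and uses it to complete all such sets in a large ball at once. A volume argument shows that one donor has enough members to do so.

Without a bound on the dimension, we obtain the threshold up to an additive constant.

\begin{theorem}\label{thm:metric}
Let $d\ge3$, and consider general metrics.
\begin{enumerate}[(i)]
\item A $\min\{d-1,\lceil d/2\rceil+8\}$-stable matching always exists and can be found in polynomial time.
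\item For every $1\le\alpha<\lceil d/2\rceil$, some instance has no $\alpha$-stable matching.
\item For $d=3$ and every fixed rational $1\le\alpha<2$, it is NP-hard to decide whether an $\alpha$-stable matching exists.
\end{enumerate}
\end{theorem}

\paragraph{Related work.}
The classical roommates problem is solvable in polynomial time~\cite{irving}. With rooms of size three, deciding whether a stable matching exists is NP-hard for additive preferences~\cite{huang}, metric preferences~\cite{dw}, and binary preferences~\cite{mm}. Woeginger~\cite{woeginger} surveys these questions as special cases of core stability in hedonic games.

The closest work on approximation concerns \emph{non-centroid clustering}~\cite{cms}. There, the clusters may have different sizes, and any sufficiently large group may deviate. For average-distance loss, Caragiannis et al.\ prove the linear upper bound above and a lower bound of $(1+\sqrt3)/2$, and they ask whether a constant factor is possible. Our lower bounds answer this negatively when the clusters must have equal size. They do not apply to clusters of unrestricted size. Loss based on the maximum distance is studied in~\cite{cms,bdkp,csy}.

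We use three ideas from earlier papers. Analysing a blocking coalition through its first matched member is the standard argument for greedy algorithms in this area~\cite{arkin,cms}. Our example on the line modifies a three-location gadget of~\cite{cms}. Our reduction follows Chen and Roy~\cite{chenroy} in placing chains along an orthogonal drawing and attaching enforcement gadgets to them. The gadgets themselves are different.

\paragraph{Paper outline.}
Section~\ref{sec:prelim} fixes notation and presents the instances behind the lower bounds. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:hard} gives the reduction. Section~\ref{sec:metric} treats general metrics. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be a set of $dn$ agents, and let $\delta(x,y)$ be the distance between agents $x$ and $y$. Several agents may occupy the same point. For $S\subseteq V$, put $\delta(x,S)=\sum_{y\in S}\delta(x,y)$. A \emph{coalition} is a set of exactly $d$ agents.

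Given a $d$-matching $\Pi$, we write $\Pi(x)$ for the room of $x$ and $\cost(x)=\delta(x,\Pi(x))$. For $\alpha\ge1$, a member $x$ of a coalition $T$ \emph{$\alpha$-gains} from $T$ if $\alpha\,\delta(x,T)<\cost(x)$. The coalition \emph{$\alpha$-blocks} $\Pi$ if all its members $\alpha$-gain. The matching is \emph{$\alpha$-stable} if no coalition $\alpha$-blocks it.

Summing the triangle inequality over a coalition $T$ gives, for all agents $x,y$,
\begin{equation}\label{eq:tri}
\delta(x,T)+\delta(y,T)\ge d\cdot\delta(x,y).
\end{equation}

\begin{observation}\label{obs:pack}
For every norm on $\R^q$, a ball of radius $\varrho$ contains at least $(\varrho/\sigma)^q$ points with pairwise distances at least $\sigma$. The points can be chosen to include the center, and to be rational if the center is.
\end{observation}
\begin{proof}
Take a maximal such set, among rational points if desired. The closed balls of radius $\sigma$ around its points cover the given ball. Now compare volumes.
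\end{proof}

A \emph{site} is a set of $d-1$ agents at the same point. The next example has too many sites for each to dominate a room. It is also the basis of our enforcement gadget.

\begin{example}\label{ex:sites}
Take $2d-1$ sites whose pairwise distances lie in $[1,\Delta]$. Add $d-1$ \emph{remote} agents at distance at least $d^2$ from all sites. There are $2d(d-1)$ agents, and hence $2d-2$ rooms.
\end{example}

\begin{lemma}\label{lem:sites}
Example~\ref{ex:sites} has no $\alpha$-stable matching for $\alpha<\lceil d/2\rceil/\Delta$.
\end{lemma}
\begin{proof}
Fix a matching. Some non-remote agent $u$ shares a room with a remote agent, so $\cost(u)\ge d^2$. At most $2d-3$ rooms have no remote agent. Hence at least two sites hold a strict majority in none of these rooms. Every member of such a site has cost at least $\lceil d/2\rceil$.

Choose such a site $E$ with $u\notin E$. In $E\cup\{u\}$, the members of $E$ have cost at most $\Delta$, and $u$ has cost at most $(d-1)\Delta$. So this coalition $\alpha$-blocks.
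\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}(ii) and~\ref{thm:metric}(ii)]
In a general metric we may take $\Delta=1$. In $\R^q$, Observation~\ref{obs:pack} allows $\Delta=2(2d)^{1/q}\le2\sqrt2\,d^{1/q}$. Since $4\sqrt2<6$, Lemma~\ref{lem:sites} gives both bounds.

On the line, put sites $A$ and $C$ at $0$ and $1$, an agent $x$ at $-\sqrt d$, and an agent $y$ at $d^3$. There are two rooms. Let $S$ be the one without $y$, and let $\alpha<\sqrt d/4$. Every roommate of $y$ has cost at least $d^3-1$, and so $\alpha$-gains from any coalition without $y$.

Suppose $x\notin S$. One of the two sites, say $E$, has at most $d/2$ members in $S$, so all its members have cost at least $d/2$. In $E\cup\{x\}$ their cost is at most $\sqrt d+1\le2\sqrt d$. Hence $E\cup\{x\}$ $\alpha$-blocks.

Suppose $x\in S$. Then all members of $A\cup C$ have cost at least $\sqrt d$. Let $u$ be a roommate of $y$, and let $E$ be the site not containing $u$. The members of $E$ have cost $1$ in $E\cup\{u\}$, so this coalition $\alpha$-blocks.
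\end{proof}

\section{An $O(d^{1-1/q})$-stable matching in $\R^q$}\label{sec:alg}

In this section we prove Theorem~\ref{thm:main}(i). The algorithm works in rounds, and each round fixes some rooms permanently. Let $R\neq\emptyset$ be the set of agents still unmatched. Its size is a multiple of $d$.

For $x\in R$, let $N(x)$ be a set of $d$ agents of $R$ nearest to $x$, including $x$ itself. Define
\[
r(x)=\max_{y\in N(x)}\delta(x,y),\qquad c(x)=\delta(x,N(x)),\qquad B(x,t)=\{y\in R:\delta(x,y)\le t\}.
\]
Thus $r(x)$ is the least $t$ with $|B(x,t)|\ge d$, and $c(x)$ is the least cost that $x$ can have in a coalition within $R$. Every agent of $R$ at distance less than $r(x)$ from $x$ lies in $N(x)$. Also, $r(x)\le r(y)+\delta(x,y)$.

Let $P$ be a nonempty family of disjoint rooms within $R$. We say that $P$ \emph{defeats} a coalition $T\subseteq R$ if some $x\in T$ covered by $P$ satisfies $\delta(x,P(x))\le\alpha\,\delta(x,T)$. We call $P$ \emph{$\alpha$-safe} if it defeats every coalition $T\subseteq R$ that contains a covered agent. A covered agent is \emph{content} if $\delta(x,P(x))\le\alpha\,c(x)$. Every coalition within $R$ that contains a content agent is defeated.

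\begin{observation}\label{obs:safe}
If every round fixes an $\alpha$-safe family, the resulting matching is $\alpha$-stable.
\end{observation}
\begin{proof}
Given a coalition $T$, consider the first round that matches one of its members. In that round $T\subseteq R$, so $T$ is defeated.
\end{proof}

\begin{observation}\label{obs:greedy}
In any metric, let $z$ minimize $c$ over $R$. Every $y\in N(z)$ satisfies
\[
\delta(y,N(z))\le c(z)+(d-2)\,\delta(y,z)\le(d-1)\,c(z).
\]
In particular, $\{N(z)\}$ is $(d-1)$-safe.
\end{observation}
\begin{proof}
The case $y=z$ is clear. Otherwise, use $\delta(y,v)\le\delta(y,z)+\delta(z,v)$ for the $d-2$ agents $v\in N(z)\setminus\{y,z\}$, and then $\delta(y,z)\le c(z)\le c(y)$.
\end{proof}

If $d^{1/q}<48$, then $d-1<48\,d^{1-1/q}$, and Observation~\ref{obs:greedy} suffices. From now on assume $d^{1/q}\ge48$, and set
\[
\kappa=\lfloor d^{1/q}/48\rfloor,\qquad \alpha=64d/\kappa .
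\]
Since $q\ge2$ and $\kappa\ge d^{1/q}/96$, we have
\begin{equation}\label{eq:par}
d\ge(48\kappa)^q\ge2304\kappa^2\qquad\text{and}\qquad 300\kappa\le\alpha\le6144\,d^{1-1/q}.
\end{equation}
It remains to find an $\alpha$-safe family in $R$.

\subsection{The construction}

\paragraph{The idea.}
Most agents are content in any room of moderate diameter. The exceptions lie in clusters of almost $d$ agents that are very close together. A cluster is content with a few outsiders from fairly far away, but its own members object to being sent out.

We choose one cluster $C$ as a donor and match everyone else in a large ball around it. To take its members back, $C$ must then recruit agents from outside that ball. This is too expensive for those members of $C$ who were placed nearby. We arrange that either all donated members are placed nearby, or so many are that leaving them out is also too expensive.

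\paragraph{Clusters.}
Let $\ell_0=\min_{x\in R}r(x)$. If $\ell_0=0$, then $d$ agents coincide and form a safe room. So assume $\ell_0>0$.

Call $x$ \emph{tight} if $c(x)\le\kappa^2\ell_0$. Scan the tight agents in nondecreasing order of $c$. Whenever the scanned agent $z$ lies in no cluster created so far, create the \emph{cluster} $E=B(z,r(z)/4)$. Its \emph{center}, \emph{scale}, and \emph{deficit} are
\[
z_E=z,\qquad \ell_E=r(z),\qquad m_E=d-|E|.
\]
An agent in no cluster is \emph{free}. Free agents are not tight.

\begin{lemma}\label{lem:clusters}
The clusters have the following properties.
\begin{enumerate}[(a)]
\item If $E\ne E'$ and $L=\max\{\ell_E,\ell_{E'}\}$, then $\delta(z_E,z_{E'})\ge15L/16$. Hence every member of $E$ is at distance at least $7L/16$ from every member of $E'$.
\item We have $1\le m_E\le4\kappa^2$. Every $x\in E$ satisfies $m_E\ell_0\le4c(x)$ and $\delta(x,E)\le5c(x)$.
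\item Suppose that $E$ has a member within distance $t$ of the center $z$ of another cluster. Then the ball in $\R^q$ of radius $\ell_E/4$ around $z_E$ lies within distance $2t$ of $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $z$ is tight, fewer than $16\kappa^2<d/2$ members of $N(z)$ are farther than $\ell_0/16$ from $z$. Thus $|B(z,\ell_0/16)|>d/2$.

The later of the two centers lies outside the earlier cluster, so $\delta(z_E,z_{E'})>\ell_0/4$. The sets $B(z_E,\ell_0/16)$ and $B(z_{E'},\ell_0/16)$ are therefore disjoint, and together they contain more than $d$ agents. It follows that $L\le\delta(z_E,z_{E'})+\ell_0/16$. As $\ell_0\le L$, the first claim follows. Subtracting the two cluster radii gives the second.

(b) Write $z=z_E$. Since $\ell_E/4<r(z)$, the cluster $E$ is a proper subset of $N(z)$. The other $m_E\ge1$ members of $N(z)$ are farther than $\ell_E/4$ from $z$. Hence
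\[
m_E\ell_0\le m_E\ell_E\le4c(z)\le4\kappa^2\ell_0 .
\]
Every $x\in E$ has $c(x)\ge c(z)$. Otherwise $x$ would be tight and scanned before $z$, and so would lie in an earlier cluster, contrary to~(a). This proves $m_E\ell_0\le4c(x)$.

Let $t=\delta(x,z)$. We claim that $dt\le4c(x)$. This is clear if $dt\le4c(z)$, so assume otherwise. An agent within distance $t/2$ of $x$ has distance between $t/2$ and $3t/2<\ell_E$ from $z$. It therefore belongs to $N(z)$ and contributes at least $t/2$ to $c(z)$. There are at most $2c(z)/t<d/2$ such agents. Thus at least $d/2$ members of $N(x)$ are farther than $t/2$ from $x$, which proves the claim. Finally, $\delta(x,E)\le c(z)+dt\le5c(x)$.

(c) By~(a), $15\ell_E/16\le\delta(z,z_E)\le t+\ell_E/4$, so $\ell_E\le16t/11$. The ball in question lies within distance $t+\ell_E/2\le2t$ of $z$.
\end{proof}

All rooms that we form will have diameter at most $64\kappa\ell_0$. Every agent in such a room has cost at most
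\begin{equation}\label{eq:free}
64\kappa d\ell_0=\alpha\kappa^2\ell_0 ,
\end{equation}
so \emph{every covered free agent is content}. Moreover, let $x$ belong to a cluster $E$, and let $G$ be a set of at most $m_E$ agents within distance $64\kappa\ell_0$ of $x$. Lemma~\ref{lem:clusters}(b) gives
\begin{equation}\label{eq:whole}
\delta(x,E)+\delta(x,G)\le(5+256\kappa)\,c(x)\le261\kappa\,c(x).
\end{equation}
By~\eqref{eq:par}, \emph{if a room contains a whole cluster, all members of that cluster are content}.

\paragraph{The donor.}
Choose $x_0$ with $r(x_0)=\ell_0$. If all agents of $N(x_0)$ are free, then $\{N(x_0)\}$ is safe and the round ends. Otherwise some cluster $E$ meets $N(x_0)$. For this cluster,
\[
\ell_E\le r(x_0)+\delta(x_0,z_E)\le2\ell_0+\ell_E/4,
\]
so $\ell_E\le8\ell_0/3$.

Let the \emph{donor} $C$ be a cluster minimizing $\ell_E/\sqrt{m_E}$ over all clusters. Put
\[
z=z_C,\qquad \ell=\ell_C,\qquad \mu=\ell/\sqrt{m_C},\qquad \rho=6\kappa\mu .
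\]
From $\mu\le8\ell_0/3$ and $1\le m_C\le4\kappa^2$ we get
\begin{equation}\label{eq:rho}
3\ell\le\rho\le16\kappa\ell_0\qquad\text{and}\qquad m_C\,\rho\ge6\kappa\ell .
\end{equation}
Let $\E$ be the set of clusters other than $C$ that meet $B(z,\rho)$. Let $F$ be the set of free agents in $B(z,\rho)$. By Lemma~\ref{lem:clusters}(c), all agents of $F$, of $C$, and of the clusters in $\E$ lie within distance $2\rho$ of $z$. Any room formed from them has diameter at most $4\rho\le64\kappa\ell_0$, as promised.

The next lemma is the only place where the dimension is used.

\begin{lemma}\label{lem:volume}
$\sum_{E\in\E}m_E\le|C|$.
\end{lemma}
\begin{proof}
Consider the balls in $\R^q$ of radius $\ell_E/4$ around $z_E$, for $E\in\E\cup\{C\}$. By Lemma~\ref{lem:clusters}(a) and~(c), they are disjoint and lie in a ball of radius $2\rho=12\kappa\mu$. Comparing volumes gives
\[
\sum_{E\in\E\cup\{C\}}(\ell_E/\mu)^q\le(48\kappa)^q\le d .
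\]
By the choice of $C$, we have $\ell_E/\mu\ge\sqrt{m_E}\ge1$. Since $q\ge2$, each summand is at least $m_E$. Now subtract $m_C$.
\end{proof}

\paragraph{The rooms.}
Suppose first that some $E\in\E\cup\{C\}$ has $m_E\le|F|$. Form one room from $E$ and $m_E$ agents of $F$. All its members are content, so the round ends.

We may therefore assume
\begin{equation}\label{eq:few}
|F|<m_E\qquad\text{for all }E\in\E\cup\{C\}.
\end{equation}
The $m_C$ agents of $N(z)\setminus C$ lie in $B(z,\ell)$, and by~\eqref{eq:few} they are not all free. Fix a cluster $A\in\E$ containing one of them. Lemma~\ref{lem:clusters}(c) gives $A\subseteq B(z,2\ell)$.

Let $h=\sum_{E\in\E}m_E-|F|$. By~\eqref{eq:few} and Lemma~\ref{lem:volume}, we have $1\le h\le|C|$. Choose sets $D_0\subseteq D\subseteq C$ with
\[
|D|=h,\qquad |D_0|=\min\{h,\kappa\}.
\]
The set $U=F\cup D\cup\bigcup_{E\in\E}E$ has exactly $d\,|\E|$ agents. We divide it into rooms $S_E$, one for each $E\in\E$, as follows.
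\begin{itemize}
\item Put $D_0$ into $S_A$, and add as many members of $A$ as fit.
\item For each $E\in\E\setminus\{A\}$, put all of $E$ into $S_E$.
\item Fill the remaining places arbitrarily with the remaining agents of $U$.
\end{itemize}
Let $P$ be this family of rooms. Note that $S_A\subseteq A\cup C\cup F$, that $|A\setminus S_A|\le\kappa$, and that $|S_A\setminus(A\cup D_0)|\le m_A$.

\subsection{The correctness proof}

\begin{lemma}\label{lem:safe}
The family $P$ is $\alpha$-safe.
\end{lemma}
\begin{proof}
Suppose that a coalition $T\subseteq R$ meets $U$ and is not defeated. All members of $F$ and of the clusters in $\E\setminus\{A\}$ are content, so $T$ contains none of them. Consequently,
\begin{equation}\label{eq:outside}
\text{every member of $T\setminus(A\cup C)$ is farther than $\rho$ from $z$.}
\end{equation}

We first show that $T\cap A=\emptyset$. Every member of $T\setminus A$ is at distance at least $7\ell/16$ from every member of $A$. For members of $C$, this is Lemma~\ref{lem:clusters}(a). For the others, it follows from~\eqref{eq:outside} and $\rho-2\ell\ge\ell$. We distinguish two cases.
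\begin{description}
\item[Case 1: some $x\in T\cap A$ lies in $S_A$.]
Since $|A|<d$, we have $\delta(x,T)\ge7\ell/16$. Each agent of $D_0$ is within distance $3\ell$ of $x$. By~\eqref{eq:whole},
\[
\delta(x,S_A)\le261\kappa\,c(x)+3\kappa\ell\le268\kappa\,\delta(x,T)\le\alpha\,\delta(x,T).
\]
\item[Case 2: $T\cap A$ is nonempty and disjoint from $S_A$.]
Then $|T\cap A|\le\kappa$. Any $x\in T\cap A$ has $\delta(x,T)\ge(d-\kappa)\cdot7\ell/16\ge\kappa^2\ell_0$. By~\eqref{eq:free}, $\delta(x,P(x))\le\alpha\,\delta(x,T)$.
\end{description}
In both cases $T$ is defeated. Hence $T\cap A=\emptyset$, and $T$ meets $U$ only in $D$. By~\eqref{eq:outside}, every member of $T\setminus C$ is at distance at least $\rho-\ell/4\ge11\rho/12$ from every member of $C$. Again there are two cases.
\begin{description}
\item[Case 3: $T$ contains some $x\in D_0$.]
Since $|T\setminus C|\ge m_C$, we have $\delta(x,T)\ge\frac{11}{12}m_C\rho$. The agents of $S_A$ that belong to $A\cup C$ are within distance $3\ell$ of $x$. The others belong to $F$, so there are fewer than $m_C$ of them by~\eqref{eq:few}. Using~\eqref{eq:rho},
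\[
\delta(x,S_A)\le3d\ell+4m_C\rho\le\Bigl(\frac d{2\kappa}+4\Bigr)m_C\rho\le\alpha\,\delta(x,T).
\]
\item[Case 4: $T\cap D_0=\emptyset$.]
Then $T$ contains some $x\in D\setminus D_0$, which forces $|D_0|=\kappa$. Thus $|T\setminus C|\ge\kappa$ and $\delta(x,T)\ge\frac{11}{12}\kappa\rho$. It follows that $\delta(x,P(x))\le4d\rho\le\alpha\,\delta(x,T)$.
\end{description}
So $T$ is defeated in every case, a contradiction.
\end{proof}

There are at most $n$ rounds. Each uses polynomially many operations on the distances, and the square roots in $\mu$ and $\rho$ can be avoided by comparing squares. Together with Observation~\ref{obs:safe} and~\eqref{eq:par}, this proves Theorem~\ref{thm:main}(i).

For Euclidean inputs with rational coordinates, one can avoid irrational distances by running the algorithm with the $\ell_1$ norm. This takes polynomial time in the bit model and loses a factor of at most $\sqrt q$, which is $\sqrt2$ in the plane.

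\section{NP-hardness below the threshold}\label{sec:hard}

We prove Theorem~\ref{thm:main}(iii). Fix $d$, $q$, and $\alpha$ as in that statement. Note that $d\ge40000$. Put $\beta=1.01\alpha$ and $\eta=1/200$. We reduce from the following problem, which Dyer and Frieze~\cite{df} proved NP-complete.

\begin{quote}
\textsc{Planar 3-Dimensional Matching}\\
\textbf{Input:} Disjoint sets $X_1,X_2,X_3$ of equal size and a set of triples from $X_1\times X_2\times X_3$. Each element lies in at most three triples, and the element--triple incidence graph is planar.\\
\textbf{Question:} Is there an \emph{exact cover}, that is, a set of triples containing every element exactly once?
\end{quote}

\begin{proposition}[\cite{valiant}]\label{prop:draw}
A planar graph of maximum degree three can be drawn in polynomial time in a grid of polynomial size, with vertices at grid points and edges along internally disjoint grid paths.
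\end{proposition}

\subsection{The construction}

\paragraph{The idea.}
We place groups of \emph{main agents} along a drawing of the incidence graph. Exact covers will correspond to divisions of these groups into certain \emph{legal rooms}. Next to every group we put a tiny \emph{guard}, modelled on Example~\ref{ex:sites}. In every sufficiently stable matching, the guard has a site that is ready to block with any nearby agent of high cost. The distance between a group and its guard therefore sets a limit on the cost of the group's members. We choose these limits so that only legal rooms meet them.

\paragraph{Gadgets for the elements and the triples.}
Apply Proposition~\ref{prop:draw} to the incidence graph, scale the drawing by $10$, and place it in the first two coordinates of $\R^q$. Choose $s_1,s_2,s_3\in\{\lfloor d/3\rfloor,\lceil d/3\rceil\}$ with $s_1+s_2+s_3=d$.

At the vertex of each element of $X_i$, put a \emph{large group} of $d-s_i$ agents. An edge from this element to a triple is a path of integer points $p_0,p_1,\dots,p_k$ with unit steps, where $k\ge10$ is even. For $0<j<k$, put at $p_j$ a \emph{small group} of $s_i$ agents if $j$ is odd, and a large group of $d-s_i$ agents if $j$ is even. The vertex $p_k$ of the triple stays empty. The group at $p_{k-1}$ is a \emph{terminal}.

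The agents in these groups are the main agents. Their number is divisible by $d$. Indeed, the interior of each path holds $s_i$ agents modulo $d$, every triple has one path of each class, and $|X_1|=|X_2|=|X_3|$.

A \emph{legal room} is the union of two groups at distance $1$, or the union of the three terminals of a triple. Each legal room has exactly $d$ agents.

\begin{lemma}\label{lem:legal}
The main agents can be partitioned into legal rooms if and only if an exact cover exists.
\end{lemma}
\begin{proof}
In such a partition, the group of each element is paired with the group at $p_1$ on exactly one of its paths. On that path the pairs $(p_0,p_1),\dots,(p_{k-2},p_{k-1})$ are forced, and they use the terminal. On each of its other paths the pairs $(p_1,p_2),\dots,(p_{k-3},p_{k-2})$ are forced, and the terminal is left over. For every triple, either all three terminals are left over or none is. The triples of the second kind form an exact cover. Conversely, an exact cover determines a partition by the same rule.
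\end{proof}

Assign to each group $x$, and to each of its members, a \emph{limit}
\[
\theta_x=\begin{cases}1.2&\text{if $x$ is a terminal},\\0.68&\text{otherwise.}\end{cases}
\]
Near the vertex of a triple we use \emph{local coordinates}, with that vertex at the origin and its terminals at $(\pm1,0)$ and $(0,1)$. Within distance $9$ of the origin, the drawing consists of the three corresponding half-axes. In particular, no non-terminal is at distance $\sqrt2$ from a terminal.

Call two main agents $x,y$ \emph{compatible} if $\delta(x,y)\le1.01(\theta_x+\theta_y)+4\eta$.

\begin{observation}\label{obs:limits}
\begin{enumerate}[(a)]
\item In a legal room, every agent $x$ has cost at most $d(\theta_x-0.01)$.
\item Every nonempty set of pairwise compatible main agents is contained in a legal room.
\end{enumerate}
\end{observation}
\begin{proof}
(a) In a room of two groups, every cost is at most $2d/3+1\le0.67d$. In a room of three terminals, every cost is at most $(2+\sqrt2)(d/3+1)\le1.19d$.

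(b) The distance permitted by compatibility is less than $\sqrt2$ for two non-terminals, less than $2$ for a terminal and a non-terminal, and less than $3$ for two terminals. Thus distinct compatible groups are at distance $1$ or are terminals of the same triple. The only triangles of this relation consist of the three terminals of a triple.
\end{proof}

\paragraph{The enforcement gadget.}
For each group $x$, define a point $o_x=x+(\theta_x/\alpha)u_x$, where the unit vector $u_x$ is chosen as follows.
\begin{itemize}
\item If $x$ is not a terminal, $u_x$ is an axis direction in the plane such that $x+u_x$ is not on the drawing. One exists because all degrees are at most three.
\item In local coordinates, $u_x=(0,-1)$ for the terminals $(\pm1,0)$, and $u_x=(4/5,3/5)$ for the terminal $(0,1)$.
\end{itemize}

\begin{lemma}\label{lem:place}
For all groups $x,y$, we have $\delta(o_x,y)\ge\theta_y/\alpha$. If $x\ne y$, then $\delta(o_x,o_y)\ge1/4$.
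\end{lemma}
\begin{proof}
Put $t=1/\alpha\le1$. For the first claim we may assume $y\ne x$. Suppose $x$ is not a terminal. Every other group is at distance at least $1$ from $o_x$, which suffices if $y$ is not a terminal. If $y$ is a terminal at distance $1$ from $x$, then $\delta(o_x,y)\ge\sqrt{1+(0.68t)^2}\ge1.2t$. Any other terminal $y$ has $\delta(x,y)\ge2$, and so $\delta(o_x,y)\ge1.32$.

For the terminals, the points $o_x$ have local coordinates $(\pm1,-1.2t)$ and $(0.96t,\,1+0.72t)$. The first two are at distance at least $1.2t$ from all three half-axes. The third is at distance at least $1.2t$ from the horizontal axis and $0.96t$ from the vertical axis, and the only terminal nearby on the vertical axis is $x$ itself. This proves the first claim.

For a non-terminal $x$, the point $o_x$ lies on the unit segment from $x$ to the empty point $x+u_x$, at distance at least $0.32$ from the latter. Two such segments either are at distance at least $1$, or meet at their empty endpoint at an angle of at least $90^\circ$. This proves the second claim for two non-terminals. The three points belonging to the terminals of a triple are pairwise at distance at least $1$, and their local coordinates have absolute value at most $1.72$. Every other point $o_y$ has a local coordinate of absolute value at least $2$.
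\end{proof}

Set $\sigma=3/d$, $w=\sigma d^{1/q}$, and $W=30w$. The bound on $\alpha$ gives
\begin{equation}\label{eq:W}
2\beta W=181.8\,\alpha\,d^{1/q-1}\le\eta .
\end{equation}
A \emph{block} consists of $d$ sites with pairwise distances at least $\sigma$, all within distance $w$ of one of them, the \emph{hub}. Blocks with rational coordinates exist by Observation~\ref{obs:pack}.

The \emph{guard} $\Gamma_x$ of a group $x$ consists of $12$ blocks. Their hubs are rational points on a line, placed symmetrically around $o_x$, with consecutive distances between $4w$ and $5w$. Thus $\Gamma_x$ has $12d$ sites and $12d(d-1)$ agents, all within distance $W$ of $o_x$.

By Lemma~\ref{lem:place} and~\eqref{eq:W}, different guards are more than $0.2$ apart. Any two different blocks are at least $2w$ apart. Every site is at distance at least $\sigma$ from every agent outside it.

The instance consists of the main agents and all guards. It has rational coordinates and can be computed in polynomial time.

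\subsection{The correctness proof}

\begin{lemma}\label{lem:yes}
If an exact cover exists, the instance has an $\alpha$-stable matching.
\end{lemma}
\begin{proof}
Partition the main agents into legal rooms. In each block, complete each of the $d-1$ non-hub sites with one agent from the hub. Every guard agent then has cost at most $dw$. Suppose that $T$ $\alpha$-blocks this matching.
\begin{description}
\item[Case 1: $T$ contains only main agents.]
A member of a large group already has the least cost possible among main agents, so it is not in $T$. A member of a small group of size $s_i$ has cost at least $d-s_i$ in any coalition of main agents. Hence $T$ contains no agent from a room of two groups. All its members are therefore terminal agents matched in rooms of three terminals. But each of them already has its best coalition among terminal agents, a contradiction.

\item[Case 2: $T$ contains a main agent $x$ and a guard agent $y$.]
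Since $y$ gains, $\delta(y,T)\le dW$. Lemma~\ref{lem:place} gives $\delta(x,y)\ge\theta_x/\alpha-W$. By~\eqref{eq:tri},~\eqref{eq:W}, and Observation~\ref{obs:limits}(a),
\[
\alpha\,\delta(x,T)\ge d(\theta_x-2\alpha W)\ge d(\theta_x-\eta)\ge\cost(x).
\]
So $x$ does not $\alpha$-gain.

\item[Case 3: $T$ contains only guard agents.]
If $T$ meets two blocks, then by~\eqref{eq:tri} some member has cost at least $dw$ in $T$ and does not gain. So $T$ lies in one block. It contains a non-hub agent, whose current cost is its distance to the hub. Since that agent gains, $T$ contains no hub agent. Now $T$ meets at least two sites, and one of them has at most $d/2$ members in $T$. These members have cost at least $\sigma d/2=3/2$ in $T$, while their current cost is at most $w<3/2$.
\end{description}
Each case gives a contradiction.
\end{proof}

For the converse, fix a $\beta$-stable matching $\Pi$. Call a site \emph{$\lambda$-deprived} if all its members have cost at least $\lambda$.

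\begin{lemma}\label{lem:deprived}
Let $\Gamma$ be a guard and $\lambda\le1.3$. Suppose that no member of $\Gamma$ with cost less than $\lambda$ shares a room with an agent of another guard. Then $\Gamma$ has at least two $\lambda$-deprived sites.
\end{lemma}
\begin{proof}
If a site is not $\lambda$-deprived, one of its members has cost less than $\lambda<\sigma d/2$. The site then holds a strict majority in that member's room. Different sites give different rooms.

These rooms contain only agents of $\Gamma$ and main agents within distance $1.3+W$ of the center of $\Gamma$. At most nine integer points of the plane lie within that distance, so at most $9d$ main agents are involved. The number of these rooms is at most $12(d-1)+9=12d-3$, whereas $\Gamma$ has $12d$ sites.
\end{proof}

\begin{lemma}\label{lem:bounds}
The matching $\Pi$ has the following properties.
\begin{enumerate}[(a)]
\item Every guard agent has cost at most $\eta d$, and no room meets two guards.
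\item Every main agent $x$ has cost at most $d(1.01\,\theta_x+\eta/2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Different guards are more than $0.2$ apart, so Lemma~\ref{lem:deprived} applies with $\lambda=0.2$. Given a guard agent $y$, choose a $0.2$-deprived site $E$ of its guard with $y\notin E$. The members of $E$ have cost at most $2W$ in $E\cup\{y\}$, so they $\beta$-gain by~\eqref{eq:W}. Hence $y$ does not $\beta$-gain, and $\cost(y)\le2\beta Wd\le\eta d$. By~\eqref{eq:tri}, two guard agents in the same room are at distance at most $2\eta<0.2$, so they belong to the same guard.

(b) By~(a), Lemma~\ref{lem:deprived} now applies with $\lambda=1.3$. Let $E$ be a $1.3$-deprived site in the guard of the group of $x$. Its distance from $x$ is at most $\theta_x/\alpha+W$, and
\[
\beta(\theta_x/\alpha+W)\le1.01\,\theta_x+\eta/2<1.3 .
\]
So the members of $E$ $\beta$-gain from $E\cup\{x\}$. Hence $x$ does not, which is the stated bound.
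\end{proof}

\begin{lemma}\label{lem:no}
If a $\beta$-stable matching exists, then an exact cover exists.
\end{lemma}
\begin{proof}
Divide the main agents into classes. Each room of $\Pi$ without guard agents is one class. For each guard $\Gamma$, the main agents in the rooms meeting $\Gamma$ form one class. By Lemma~\ref{lem:bounds}(a), the classes are disjoint. Their sizes are divisible by $d$, because $|\Gamma|$ is.

We show that any two agents $x,x'$ in one class are compatible. If they share a room, then~\eqref{eq:tri} and Lemma~\ref{lem:bounds}(b) give $\delta(x,x')\le1.01(\theta_x+\theta_{x'})+\eta$. Otherwise they have roommates $y,y'$ in the same guard. In that case~\eqref{eq:tri} and Lemma~\ref{lem:bounds} give
\[
\delta(x,y)\le1.01\,\theta_x+3\eta/2,\qquad \delta(x',y')\le1.01\,\theta_{x'}+3\eta/2 .
\]
Since $\delta(y,y')\le2W\le\eta$, the agents $x$ and $x'$ are again compatible.

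By Observation~\ref{obs:limits}(b), every nonempty class is contained in a legal room. Its size is divisible by $d$, so it equals that room. Lemma~\ref{lem:legal} now gives an exact cover.
\end{proof}

Lemmas~\ref{lem:yes} and~\ref{lem:no} prove Theorem~\ref{thm:main}(iii).

\section{General metrics}\label{sec:metric}

Part~(ii) of Theorem~\ref{thm:metric} was proved in Section~\ref{sec:prelim}. We prove the other two parts, using the notation of Section~\ref{sec:alg}.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:metric}(i)]
Observations~\ref{obs:safe} and~\ref{obs:greedy} give the factor $d-1$. For $d\le19$ this is the smaller of the two bounds. Let $d\ge20$ and $\alpha=\lceil d/2\rceil+8$. It suffices to find, in every round, a room whose members are all content.

Let $z$ minimize $c$ over $R$, and put $\gamma=c(z)$. By Observation~\ref{obs:greedy}, an agent $y\in N(z)$ is content in $N(z)$ if $\delta(y,z)\le\gamma/2$ or $c(y)\ge2\gamma$. So we may assume that some $x\in N(z)$ has $\gamma/2<\delta(x,z)\le\gamma$ and $c(x)<2\gamma$.

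Fewer than $d/2$ members of $N(z)$ are farther than $2\gamma/d$ from $z$. Likewise, fewer than $d/2$ members of $N(x)$ are farther than $4\gamma/d$ from $x$. Choose $\lceil d/2\rceil$ agents from $B(z,2\gamma/d)$ and $\lfloor d/2\rfloor$ agents from $B(x,4\gamma/d)$. The two parts are disjoint, since $6\gamma/d<\gamma/2$.

Distances within a part are at most $8\gamma/d$, and distances between the parts are at most $\gamma+6\gamma/d$. In the room formed by both parts, every agent has cost at most $\lceil d/2\rceil\gamma+8\gamma=\alpha\gamma$. As $\gamma$ is the minimum of $c$, all of them are content.
\end{proof}

\subsection{NP-hardness for triples}

\begin{proof}[Proof of Theorem~\ref{thm:metric}(iii)]
Fix a rational $1\le\alpha<2$. We reduce from the NP-complete problem of partitioning the vertices of a graph into triangles~\cite{gj}. We may assume that the number of vertices is divisible by three.

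Each vertex is an agent. Adjacent vertices are at distance $\alpha$, and other distinct vertices are at distance $2\alpha$. For each vertex $v$, add a guard $\Gamma_v$ of six sites, each with two agents. These sites are at distance $1$ from each other and from $v$. All remaining distances are measured through the vertices. That is, for $y\in\Gamma_v$, $y'\in\Gamma_{v'}$, and $v\ne v'$, we put $\delta(y,v')=1+\delta(v,v')$ and $\delta(y,y')=2+\delta(v,v')$.

Suppose that a partition into triangles exists. Use the triangles as rooms. In each guard, split two sites and use their four agents to complete the other four sites. Vertices then have cost $2\alpha$, and guard agents have cost $1$ or $2$. No coalition of three vertices blocks. If an agent $y\in\Gamma_v$ gains from a coalition, its cost there is less than $2$. The coalition must then consist of the site of $y$ and a third agent from $\Gamma_v\cup\{v\}$. That third agent has cost $2$ in the coalition and cost at most $2\alpha$ now, so it does not $\alpha$-gain. The matching is therefore $\alpha$-stable.

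Conversely, take an $\alpha$-stable matching. If a member of a site in $\Gamma_v$ has cost less than $2$, its room contains the whole site and lies in $\Gamma_v\cup\{v\}$. This set has $13$ agents, so there are at most four such rooms. Hence at least two sites of $\Gamma_v$ have both members at cost at least $2$. Each agent of $\Gamma_v\cup\{v\}$ lies outside one of these two sites and can form a coalition with it, from which the site's members $\alpha$-gain. It follows that every agent has cost at most $2\alpha$.

Consider a room that meets $\Gamma_v$. If it has exactly one member outside $\Gamma_v\cup\{v\}$, that member has cost at least $1+2\alpha$. If it has two such members, the guard agent has cost at least $2+2\alpha$. Both are impossible, so the room lies in $\Gamma_v\cup\{v\}$. Since $13$ is not divisible by three, none of these rooms contains $v$. The vertices are thus matched among themselves at cost at most $2\alpha$, which means that their rooms are triangles.
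\end{proof}

\section{Conclusion and Outlook}\label{sec:concl}

We have determined how much stability can be guaranteed for geometric roommates. The optimal factor is $\Theta(\sqrt d)$ on the line and in the plane, $\Theta(d^{1-1/q})$ in $\R^q$ for $q\ge2$, and $d/2+O(1)$ in general metrics. Each upper bound is achieved by an efficient algorithm. In every fixed Euclidean dimension $q\ge2$, NP-hardness holds up to the same order.

Several questions remain. The constants in Theorem~\ref{thm:main} are far apart, so the theorem says little about small rooms, and we do not know the exact factor for triples in the plane. The yes-instances of our reduction are only guaranteed to be $\alpha$-stable. It is therefore open whether an $o(\sqrt d)$-stable matching can be found efficiently in the plane when an exactly stable one is promised to exist. Finally, our results concern sums of distances. For the maximum distance, the optimal factor in general metrics is only known to lie between $2^{1/5}$ and $2$~\cite{bdkp,cms}.

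\end{document}
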